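# A short proof of well-posedness for a quadratic derivative Schrödinger equation with bounded-primitive data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akase proved that $iu_t+\frac12u_{xx}=\partial_x(\lambda u^2+\mu|u|^2)$ is locally well-posed for data in $H^s(\mathbb R)$, $s\ge0$, with bounded primitive. We give a short proof based on one contraction at the $L^2$ level, in which the primitive is an independent unknown. All higher regularity follows from translation invariance. The proof also gives uniqueness for $0\le s\le\frac12$. When $2\lambda+\bar\mu=0$, we extend global well-posedness in $H^s$ from $s\ge1$ to $s\ge0$.

## 1. Introduction

Fix $\lambda,\mu\in\mathbb C$. Put $L=i\partial_t+\frac12\partial_x^2$ and $Q(\zeta)=\lambda\zeta^2+\mu|\zeta|^2$, and consider on the line

$$Lu=\partial_xQ(u),\qquad u(0)=\phi. \tag{1}$$

We write $C_TE=C([0,T];E)$, $L^p_TE=L^p(0,T;E)$ and
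$$Y_T=C_TL^2\cap L^4_TL^\infty .$$
A *solution* is a function $u\in C_TL^2$ with $u(0)=\phi$ that satisfies the equation in distributions. Since $Q(u)\in C_TL^1\subset C_TH^{-1}$, this is equivalent to Duhamel's formula, and to the time-integrated equation used in [1].

For $s\ge0$, let $X^s$ be the Banach space of those $\phi\in H^s$ for which $\Phi(x)=\lim_{a\to-\infty}\int_a^x\phi$ exists and is bounded, with norm
$$\|\phi\|_{X^s}=\|\phi\|_{H^s}+\|\Phi\|_\infty .$$
By Plancherel's theorem, this is the space defined on the Fourier side in [1].

### Known results

Some condition beyond $\phi\in H^s$ is needed in general. Christ [5] proved ill-posedness in every $H^s$ when $\mu=0\ne\lambda$. For $s>\frac52$, the criterion of Kondo and Okamoto [9] shows that (1) is locally well-posed in $H^s$ exactly when $2\lambda+\bar\mu=0$. Ozawa [10] introduced the spaces $X^s$ and treated a closely related equation for $s\ge1$. The best result for (1) with general coefficients is the following.

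**Theorem A** (Akase [1, Theorem 1.1]). *For $s\ge0$ and $R>0$ there is $T=T(s,R)>0$ such that the following hold on the ball $\{\|\phi\|_{X^s}\le R\}$.*

1. *If $s>\frac12$, then (1) has a unique solution in $C_TX^s$, and the flow map is Lipschitz into $C_TX^s$.*
2. *If $s\le\frac12$, the flow map taking the $X^1$ data in this ball to $C_TX^1$ extends to a Lipschitz map from the ball to $C_TX^s\cap L^4_TL^\infty$, whose values solve (1).*

For $2\lambda+\bar\mu=0$, Akase also proved global well-posedness in $X^s$ for $s\ge0$, and in $H^s$ for $s\ge1$.

The proof in [1] is the only proof of Theorem A that I know. It uses a parabolic regularization, gauged a priori and difference estimates uniform in the viscosity, and a Bona–Smith limit. A second round of fractional Sobolev estimates and a continuation argument then reach low regularity.

### New results

**Theorem 1.** *Let $R>0$ and $B=\{\phi\in X^0:\|\phi\|_{X^0}<R\}$. There are $T=T(R)>0$ and a Lipschitz map $S:B\to Y_T$ with the following properties.*

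* *(a) $S(\phi)$ solves (1).*
* *(b) For all $s\ge0$ and $M>0$, $S$ is Lipschitz from $\{\phi\in B\cap X^s:\|\phi\|_{X^s}\le M\}$, with the $X^s$ norm, to $C_TX^s$.*
* *(c) For any $T'>0$ and $\phi\in X^0$, there is at most one solution in $C_{T'}L^2\cap L^4_{T'}L^3$.*

The class in (c) contains $Y_{T'}$ by Hölder's inequality, and $C_{T'}H^{1/6}$ by Sobolev embedding. Theorem A therefore follows by applying Theorem 1 with radius $R+1$. For its second part, note that (b) with $s=1$ and (c) identify the restriction of $S$ to $X^1$ with the $X^1$ flow map.

Theorem 1 gives more than Theorem A. One time $T$ serves for every $s$. Solutions are unique in $Y_T$ down to $s=0$, and uniqueness is unconditional for $s\ge\frac16$.

The following supplement is not needed for Theorem 1. It contains the other two theorems of [1], and its part (b) is new for $0\le s<1$.

**Theorem 2.** *Let $2\lambda+\bar\mu=0$, $s\ge0$ and $T>0$.*

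* *(a) For $\phi\in X^s$ the solution exists in $C_TX^s\cap Y_T$, and the flow map is Lipschitz on bounded sets.*
* *(b) For every $\phi\in H^s$ there is a solution $u\in C_TH^s\cap Y_T$, unique in $C_TL^2\cap L^4_TL^3$. The flow map $H^s\to C_TH^s$ is continuous. If $s\ge1$, then $u_x\in L^4_TL^\infty$.*

### Method and credit

We use Akase's gauge $v=e^{-2\lambda w-\mu\bar w}u$, where $w_x=u$. As noted in [1], the system for $(u,v)$ still contains a derivative, which prevents a direct iteration. Our main observation is that the system for $(w,v)$ contains none. We solve that system in $L^\infty\times L^2$ and verify $w_x=u$ afterwards.

Solving a gauged system and then recovering the constraint is a strategy of Hayashi and Ozawa [7, 10]; see also [8, §3]. Deducing regularity from the symmetry of a smooth solution map goes back to Ebin and Marsden [6]. The fractional case of that argument is an elementary form of nonlinear interpolation [11, 2].

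Beyond basic Sobolev theory and calculus in Banach spaces, the proof of Theorem 1 uses only the dispersive estimate and one Strichartz estimate for the free equation. It needs no regularized equation and no product, commutator or composition estimate in fractional Sobolev spaces.

## 2. Linear estimates and an identity

Constants may depend on $\lambda$ and $\mu$. Let $U(t)=e^{it\partial_x^2/2}$ and $\mathcal IF(t)=-i\int_0^tU(t')F(t-t')\,dt'$. The Strichartz estimate for the pair $(4,\infty)$ [3, Theorem 2.3.3] and the bound $\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}$ give

$$\|Uf+\mathcal IF\|_{Y_T}\lesssim\|f\|_2+\|F\|_{L^{4/3}_TL^1},\qquad \|\mathcal IF\|_{C_TL^\infty}\lesssim T^{1/2}\|F\|_{C_TL^1}, \tag{2}$$

with constants independent of $T$.

Let $K(t)$ be the Fourier multiplier with symbol $m_t(\xi)=(e^{-it\xi^2/2}-1)/(i\xi)$. By scaling, $\|m_t-m_{t'}\|_2=c|t-t'|^{1/4}$ and $\|m_t-m_{t'}\|_\infty=c'|t-t'|^{1/2}$. Hence

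$$\|K\phi\|_{C_TL^\infty}\lesssim T^{1/4}\|\phi\|_2,\qquad \|K\phi\|_{C_TL^2}\lesssim T^{1/2}\|\phi\|_2. \tag{3}$$

If $\Phi'=\phi\in L^2$, then $\Phi+K\phi$ is the free evolution of $\Phi$: it is annihilated by $L$, and its $x$-derivative is $U\phi$.

Define
$$A(\zeta)=2\lambda\zeta+\mu\bar\zeta,$$
$$P(\zeta)=\tfrac12A(\zeta)^2-2\lambda Q(\zeta)+\mu\overline{Q(\zeta)}=|\mu|^2|\zeta|^2+\tfrac\mu2(2\bar\lambda+\mu)\bar\zeta^{\,2}.$$
The next identity serves for both existence and uniqueness.

**Lemma 1.** *Let $w,u$ and all their $x$-derivatives be $C^1$ in $(t,x)$. Put*
$$v=e^{-A(w)}u,\qquad q=w_x-u,\qquad r=Lw-Q(u),$$
*and $\beta=u_x-uA(u)-\frac12uA(q)$. Then*

$$e^{A(w)}\big(Lv-P(u)v\big)=\big[r_x-(2\lambda r-\mu\bar r)u\big]-\big[Lq+\mu u\bar q_x+\beta A(q)\big]. \tag{4}$$

*Proof.* With $\Lambda=A(w)$, the product rule gives
$$e^\Lambda Lv=Lu-\Lambda_xu_x+\big(\tfrac12\Lambda_x^2-L\Lambda\big)u .$$
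Using $u=w_x-q$ and $L\bar w=\bar w_{xx}-\overline{Lw}$, we have
$$\begin{aligned}
Lu&=A(u)u_x+\mu u\bar u_x+r_x-Lq,\\
\Lambda_x&=A(u)+A(q),\\
L\Lambda&=2\lambda\big(Q(u)+r\big)-\mu\big(\overline{Q(u)}+\bar r\big)+\mu(\bar u_x+\bar q_x).
\end{aligned}$$
On substitution, the terms $A(u)u_x$ and $\mu u\bar u_x$ cancel. The other terms free of $q$ and $r$ sum to $P(u)u$. The rest form the right side of (4). ∎

Below, $\eta_n=n\eta(n\,\cdot)$ is a mollifier in $x$, with $0\le\eta\in C_c^\infty$ and $\int\eta=1$.

## 3. Proof of Theorem 1

### Step 1. A system without derivatives

We solve the following system for $y=(w,v)$ in $Z_T=C_TL^\infty\times Y_T$:

$$\begin{cases}w=\Phi+K\phi+\mathcal I\,Q(u),\\ v=U\big(e^{-A(\Phi)}\phi\big)+\mathcal I\big(P(u)v\big),\end{cases}\qquad\text{where } u:=e^{A(w)}v. \tag{5}$$

This is the integral form of $Lw=Q(u)$, $Lv=P(u)v$. We do not yet require $w_x=u$. Write (5) as $y=y_0(\phi)+N(y)$, where $N$ consists of the two Duhamel terms.

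Call a map on an open subset of a Banach space *regular* if it is $C^\infty$ over $\mathbb R$, and if it and each of its derivatives are bounded on bounded sets. Bounded multilinear maps are regular, as are the exponential of a Banach algebra and compositions of regular maps. Thus $y_0:X^0\to Z_T$ is regular, and so is the map $y\mapsto u$ from $Z_T$ to $Y_T$. Their bounds are uniform for $T\le1$.

By (2) and Hölder's inequality,
$$\|\mathcal I(f_1f_2)\|_{C_TL^\infty}\lesssim T^{1/2}\|f_1\|_{C_TL^2}\|f_2\|_{C_TL^2},$$
$$\|\mathcal I(f_1f_2f_3)\|_{Y_T}\lesssim T^{1/2}\|f_1\|_{C_TL^2}\|f_2\|_{C_TL^2}\|f_3\|_{L^4_TL^\infty}.$$
So $N:Z_T\to Z_T$ is regular, $N(0)=0$, and

$$\|DN(y)\|\le C(\rho)\,T^{1/2}\qquad\text{for }\|y\|_{Z_T}\le\rho,\ T\le1. \tag{6}$$

Choose $\rho=\rho(R)$ with $\|y_0(\phi)\|_{Z_1}<\rho/2$ on $B$. Then choose $T\le1$ with $C(\rho)T^{1/2}\le\frac12$. The contraction principle gives a unique solution $y(\phi)$ in the closed ball of radius $\rho$, and it lies in the open ball.

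By the implicit function theorem, $y(\phi)$ is smooth in $\phi$, and
$$Dy=\big(1-DN(y)\big)^{-1}Dy_0,\qquad \big\|\big(1-DN(y)\big)^{-1}\big\|\le2 .$$
Differentiating this formula repeatedly shows that $y:B\to Z_T$ is regular. By uniqueness of the fixed point, it commutes with translations in $x$.

Set $S(\phi)=u$. The maps $S:B\to Y_T$ and $\phi\mapsto w\in C_TL^\infty$ are regular, hence Lipschitz. By (2) and (3), the map $\phi\mapsto w-\Phi$ is also regular into $C_TL^2$. So the next lemma applies to each of
$$\phi\mapsto u,\qquad \phi\mapsto v,\qquad \phi\mapsto w-\Phi .$$

### Step 2. Regularity from translation invariance

Write $\tau_hf=f(\cdot+h)$ and $\delta_h=\tau_h-1$.

**Lemma 2.** *Let $F:B\to C_TL^2$ be regular and commute with translations, with $F(0)=0$. For all $s\ge0$ and $M>0$, $F$ is Lipschitz from $\{\phi\in B\cap X^s:\|\phi\|_{X^s}\le M\}$ to $C_TH^s$.*

*Proof.* Sobolev embedding gives $\|f'\|_{X^0}\lesssim\|f\|_{H^1}$. Taking $f=\delta_h\Phi=\int_0^h\tau_\theta\phi\,d\theta$, we get

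$$\|\delta_h\phi\|_{X^0}\lesssim\|\delta_h\phi\|_2+|h|\,\|\phi\|_2 . \tag{7}$$

In particular, translations form a strongly continuous group of isometries of $X^0$. Write $s=k+\sigma$, with $k$ an integer and $0\le\sigma<1$.

*Integer derivatives.* For $\phi\in X^s$, the vector $J\phi=(\phi,\phi',\dots,\phi^{(k)})$ has norm $\lesssim\|\phi\|_{X^s}$ in $(X^\sigma)^{k+1}$. Since $\delta_h\phi^{(j)}=\int_0^h\tau_\theta\phi^{(j+1)}d\theta$ for $j<k$, the curve $h\mapsto\tau_h\phi$ is $C^k$ in $X^0$. Differentiate $\tau_hF(\phi)=F(\tau_h\phi)$ $k$ times at $h=0$. The chain rule gives
$$\partial_x^kF(\phi)=G(J\phi)\quad\text{in }C_TL^2 .$$
Here $G=F$ if $k=0$. Otherwise $G(a_0,\dots,a_k)$ is a finite sum of terms $D^jF(a_0)[a_{k_1},\dots,a_{k_j}]$. In either case $G$ is regular on the convex set $B\times(X^0)^k$, hence Lipschitz on bounded sets. This proves the lemma when $\sigma=0$.

*The fractional part.* Let $0<\sigma<1$. Take $\phi,\psi$ in the given set, and put $a=J\phi$, $b=J\psi$. Since $\tau_hG(a)=G(\tau_ha)$,
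$$\delta_hG(a)=\int_0^1DG(a+\theta\delta_ha)\,\delta_ha\,d\theta .$$
Subtract the same formula for $b$. The bounds on $DG$ and $D^2G$ yield

$$\big\|\delta_h\big(G(a)-G(b)\big)\big\|_{C_TL^2}\le C\big(\|\delta_h(a-b)\|+\|a-b\|\,\|\delta_hb\|\big), \tag{8}$$

where the norms on the right are those of $(X^0)^{k+1}$. By Plancherel's theorem,
$$\|f\|_{H^\sigma}^2\simeq\|f\|_2^2+\int_0^1\|\delta_hf\|_2^2\,\frac{dh}{h^{1+2\sigma}} .$$
Square (8) and integrate, using (7) and $\sigma<1$ on the right. We obtain
$$\int_0^1\big\|\delta_h\partial_x^k\big(F(\phi)-F(\psi)\big)\big\|_{C_TL^2}^2\,\frac{dh}{h^{1+2\sigma}}\le C(F,s,M)\,\|\phi-\psi\|_{X^s}^2 .$$
This is the required Lipschitz bound. The supremum in time is inside the integral, so the case $\psi=0$ and dominated convergence also give $F(\phi)\in C_TH^s$. ∎

### Step 3. The constraint $w_x=u$, and parts (a) and (b)

First let $\phi\in B\cap H^\infty$, where $H^\infty=\bigcap_kH^k$. By Lemma 2, the functions $u$, $v$ and $w-\Phi$ lie in $C_TH^\infty$. By (5), so do their time derivatives.

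We may therefore apply (4), in which now $r=0$ and $Lv=P(u)v$. It shows that $q=w_x-u$ satisfies
$$Lq=-\mu u\bar q_x-\beta A(q),\qquad q(0)=0,$$
with $u_x$ and $\beta$ bounded. Since $2\bar q\bar q_x=\partial_x(\bar q^{\,2})$, an integration by parts gives
$$\frac{d}{dt}\|q\|_2^2=2\operatorname{Im}\int\bar q\,Lq\,dx=\operatorname{Im}\int\big(\mu u_x\bar q^{\,2}-2\beta A(q)\bar q\big)\,dx\le C\|q\|_2^2 .$$
Hence $q=0$.

For general $\phi\in B$, the data $\eta_n*\phi$ lie in $B\cap H^\infty$, and they converge to $\phi$ in $X^0$ by (7). By Step 1, the corresponding pairs $(w,u)$ converge in $C_TL^\infty\times C_TL^2$. Thus $w_x=u$ for every $\phi\in B$. Differentiating $Lw=Q(u)$ in $x$ proves (a).

Both $w(t)-\Phi$ and its derivative $u(t)-\phi$ belong to $L^2$, so $w(t)-\Phi$ vanishes at infinity. Therefore

$$w(t,x)=\int_{-\infty}^xu(t,x')\,dx'. \tag{9}$$

Now $\phi\mapsto w$ is Lipschitz into $C_TL^\infty$ by Step 1, and $\phi\mapsto u$ is Lipschitz into $C_TH^s$ by Lemma 2. This proves (b).

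### Step 4. Uniqueness

We show that every solution in the class of (c) comes from (5).

**Lemma 3.** *Let $T>0$ be arbitrary, and let $u\in C_TL^2\cap L^4_TL^3$ solve (1). Let $\Phi$ be any primitive of $\phi$ with $\operatorname{Re}A(\Phi)$ bounded. Define*
$$w=\Phi+K\phi+\mathcal IQ(u),\qquad v=e^{-A(w)}u .$$
*Then $w-\Phi\in C_T(L^2\cap L^\infty)$, $w_x=u$, $v\in Y_T$, and (5) holds.*

*Proof.* The first assertion follows from (2) and (3). It implies that $e^{-A(w)}$ is bounded and that $v\in C_TL^2$. Duhamel's formula for (1) says that $w_x=u$.

Put $w_n=\eta_n*w$, $u_n=\eta_n*u$ and $v_n=e^{-A(w_n)}u_n$. Since $Lw_n=\eta_n*Q(u)$, Lemma 1 applies to $(w_n,u_n)$, with $q=0$ and
$$r_n=\eta_n*Q(u)-Q(u_n).$$
In divergence form, (4) reads

$$Lv_n-P(u_n)v_n=\partial_x\big(e^{-A(w_n)}r_n\big)+\mu e^{-A(w_n)}\big(\bar u_nr_n+u_n\bar r_n\big). \tag{10}$$

On $[0,T]\times\mathbb R$ we have $u_n\to u$ in $L^3$, and hence $r_n\to0$ in $L^{3/2}$. Also $w_n\to w$ uniformly, because $w_x\in C_TL^2$. Consequently $v_n\to v$ in $L^3$, and the right side of (10) tends to zero in distributions. In the limit,
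$$Lv=P(u)v\in L^{4/3}_TL^1 .$$
Duhamel's formula gives the second equation of (5), and (2) gives $v\in Y_T$. ∎

Take two solutions as in (c). By Lemma 3, they give two solutions of (5) in $Z_{T'}$. Apply (6) with $\rho$ bounding both norms. It shows that they agree on some interval $[0,\varepsilon]$.

The argument for (9) shows that both solutions of (1) remain in $X^0$. We can therefore restart at any time up to which they agree. By continuity in $L^2$, they agree on all of $[0,T']$. This proves (c) and completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Assume $2\lambda+\bar\mu=0$. Then $A$ takes purely imaginary values, so Lemma 3 applies to every primitive of every $\phi\in L^2$. Moreover $|u|=|v|$, and the equation for $v$ becomes

$$Lv=|\mu|^2|v|^2v. \tag{11}$$

We use the classical theory of this equation [12, 4, 3]. For every $T>0$ and $v(0)\in L^2$, it has a unique solution in $Y_T$. The $L^2$ norm is conserved, and the flow map is continuous from $H^s$ to $C_TH^s$ for every $s\ge0$.

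**Part (a).** On any interval of existence, $\|u(t)\|_2=\|\phi\|_2$. By (2) and (3),
$$\|w(t)\|_\infty\le\|\Phi\|_\infty+Ct^{1/4}\|\phi\|_2+Ct^{1/2}\|\phi\|_2^2 .$$
This bounds $\|u(t)\|_{X^0}$. So Theorem 1 can be iterated up to time $T$, in a number of steps that depends only on $T$ and a bound for $\|\phi\|_{X^0}$.

**Part (b).** For $\phi\in L^2$, now take $\Phi(x)=\int_0^x\phi$. Let $v$ solve (11) with datum $e^{-A(\Phi)}\phi$, and put $g=e^{A(\Phi)}v$. Both $v$ and $g$ depend only on $\phi$.

*Stability and uniqueness.* By Lemma 3, every solution $u\in C_TL^2\cap L^4_TL^3$ satisfies
$$u=e^{A(z)}g,\qquad z:=w-\Phi=K\phi+\mathcal IQ(u).$$
For two such solutions whose data have $L^2$ norm at most $M$, it follows that
$$\|(u-\tilde u)(t)\|_2\le\|(g-\tilde g)(t)\|_2+CM\|(z-\tilde z)(t)\|_\infty,$$
$$\|(z-\tilde z)(t)\|_\infty\lesssim T^{1/4}\|\phi-\tilde\phi\|_2+M\int_0^t\frac{\|(u-\tilde u)(t')\|_2}{(t-t')^{1/2}}\,dt'.$$
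Multiply by $e^{-\gamma t}$ and take suprema in $t$. For $\gamma$ large the integral term is absorbed, which gives

$$\|u-\tilde u\|_{C_TL^2}+\|z-\tilde z\|_{C_TL^\infty}\le C(M,T)\big(\|\phi-\tilde\phi\|_2+\|g-\tilde g\|_{C_TL^2}\big). \tag{12}$$

In particular, the solution is unique.

*Two facts about phases.* Let $k\ge1$ be an integer. Let $\theta_n,\theta$ be real functions whose derivatives lie in a bounded subset of $H^{k-1}$.

* (i) Multiplication by $e^{i\theta_n}$ or $e^{i\theta}$ is uniformly bounded on $H^\sigma$ for $0\le\sigma\le k$. This is clear for $\sigma=0$. For $\sigma=k$ it follows from the product rule and $H^1\subset L^\infty$. Interpolation gives the rest.
* (ii) If $\theta_n\to\theta$ pointwise and $f_n\to f$ in $H^\sigma$, with $0\le\sigma<k$, then $e^{i\theta_n}f_n\to e^{i\theta}f$ in $H^\sigma$. Indeed, by (i) and density we may assume $f_n=f\in H^k$. The sequence then converges in $L^2$ by dominated convergence and is bounded in $H^k$, so it converges in $H^\sigma$.

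Suppose $\phi_n\to\phi$ in $H^s$, and put $k=\lfloor s\rfloor+1$. Then $\Phi_n\to\Phi$ pointwise. By (ii), $v_n(0)\to v(0)$ in $H^s$. Continuity of the flow of (11), followed by (ii) along sequences $t_n\to t$, gives

$$v_n\to v\ \text{ in }C_TH^s,\qquad g_n\to g\ \text{ in }C_TL^2. \tag{13}$$

*Existence.* The space $X^0$ contains $\partial_xH^1$, so it is dense in $L^2$. Given $\phi\in L^2$, choose $\phi_n\in X^0$ converging to $\phi$ in $L^2$. By (12) and by (13) with $s=0$, the solutions from part (a) form a Cauchy sequence in $C_TL^2$. The limit $u$ solves (1). It satisfies $|u|=|v|$, so $u\in Y_T$.

*Regularity and continuity.* Let $\phi_n\to\phi$ in $H^s$ and $t_n\to t$. We have $u_n=e^{A(w_n)}v_n$ and $\partial_xw_n=u_n$. Starting from conservation of the $L^2$ norm, (i) shows successively that $u_n$ is bounded in $H^j$ for $j=0,\dots,k-1$, uniformly in $n$ and in time. The same holds for $u$.

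By (12) and (13), $w_n(t_n)\to w(t)$ pointwise and $v_n(t_n)\to v(t)$ in $H^s$. Hence (ii) gives $u_n(t_n)\to u(t)$ in $H^s$. For the constant sequence $\phi_n=\phi$, this says that $u\in C_TH^s$. For a general sequence, it then says that $u_n\to u$ in $C_TH^s$.

Finally, let $s\ge1$. Then $Lv_x\in C_TL^1$, so $v_x\in Y_T$ by (2). Therefore $u_x=A(u)u+e^{A(w)}v_x\in L^4_TL^\infty$. ∎
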